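\documentclass{tlp}

\usepackage{aopmath}

\newtheorem{definition}{Definition}

\begin{document}

\title[The price of purity]
      {The price of purity for logic programmers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}

This paper determines how much speed a programmer can lose by giving up
destructive assignment.  Declarative verification and debugging need pure
programs, and a pure program can simulate assignment at the cost of a
logarithmic factor.  Pippenger proved that this factor is necessary for
on-line symbolic computation in strict pure Lisp.  However, his example can
be solved in linear time with lazy evaluation or with logical variables, and
it has remained open whether these features always make up for the lack of
assignment.  We prove that they do not.  We give an on-line symbolic problem
which takes $O(N)$ time with assignment, and for which every pure logic
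program needs $\Omega(N \log N)$ resolution steps.  The bound holds on
average and for every computation rule, even if unification has unit cost,
negation is free and the right clause is always guessed.  The same bound
holds for lazy functional programs.  It is optimal and does not depend on any
complexity-theoretic assumption.  A synopsis for programmers precedes the
technical results.
\end{abstract}
\begin{keywords}
Pure Prolog, SLDNF resolution, coroutining, lazy evaluation, destructive
assignment, lower bounds
\end{keywords}

\section{Introduction}

Many Prolog programmers have written a clean program, found it too slow and
reached for a destructive primitive.  A doubt usually lingers afterwards.
Perhaps a cleverer programmer, with a better incomplete data structure or a
more ingenious arrangement of coroutines, would have kept both the speed and
the logic.  In this paper we show that sometimes no amount of cleverness is
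enough.

Our starting point is the three-valued semantics of \citeN{Naish06}, later
extended to four values \cite{NS14}.  Its purpose is to let programmers
verify and debug their code declaratively while restricting their style as
little as possible.  One large restriction remains, as it does in other
declarative methods: the program must be pure.  Naish names efficiency as an
important property which his semantics leaves aside.  But whether such methods
can be used for all programming depends on whether pure programs can always
be as fast as impure ones.

The same question arises in functional programming.  \citeN{Pip97} showed
that strict pure Lisp is slower than impure Lisp by a logarithmic factor on
some problems, and never by more.  \citeN{BJM97} then solved his hard example
in linear time using lazy evaluation.  Logical variables solve it too.  Both
features are disciplined forms of assignment, in which a location may be
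filled in once after it has been shared.  As far as we know, it has since been
open whether either can replace unrestricted assignment with only a constant
loss.

We answer this in the negative, in the setting used by Pippenger.
Computations are \emph{on-line}, meaning that each request is answered before
the next is seen.  They are \emph{symbolic}, meaning that the data items can
be moved and tested but not manufactured.  Terms have bounded arity, so there
are no built-in arrays.  Within this setting we are very generous to the pure
program.  In particular, we make no assumptions about how the computation rule
or unification is implemented.  The result is a lower bound on the length of
derivations.

The paper is organised as follows.  After a non-technical synopsis we review
earlier work and introduce our problem.  We then define a model of single
assignment computation and prove the lower bound in that model.  Next we
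transfer the bound to logic programs with negation.  Finally we treat lazy
evaluation, compare our method with related work and conclude.

\section{Synopsis for programmers}

There is a simple interactive task of size $N$ for which
\begin{enumerate}
\item a short Prolog program using \texttt{setarg/3} takes time proportional
to $N$,
\item the obvious pure program, using a balanced tree, takes time proportional
to $N \log N$, and
\item no pure program beats the obvious one by more than a constant factor.
\end{enumerate}

You cannot escape the last statement by using
\begin{enumerate}
\item difference lists or other incomplete data structures,
\item coroutining, concurrency or lazy evaluation,
\item negation, or search between one input and the next, or
\item cut and \texttt{var/1}.
\end{enumerate}

The result does not cover batch programs, which see all their input before
producing output, or programs which backtrack over input.  Nor does it cover
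primitives such as arrays (including \texttt{arg/3} on terms of unbounded
arity), \texttt{assert/1}, \texttt{findall/3} or those which build atoms from
their names.

\section{Motivation and background}

\subsection{Assignment in declarative languages}

Declarative languages have repeatedly been given special support for mutable
state.  Examples include unique modes in Mercury \cite{SHC96}, state threads
in Haskell \cite{LPJ94}, and multiway merge \cite{SS86} and ports \cite{JMH93}
in concurrent logic languages.  The behaviour of such primitives can often be
described by pure code.  They are built in because nobody knows how to make
that code fast enough.  \citeN{SSD09} show that Constraint Handling Rules can
simulate a random access machine without asymptotic loss, and discuss the
difficulty of doing the same in pure Prolog and Haskell.

The upper bound is well understood.  An on-line symbolic computation which
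takes $t$ steps in impure Lisp can be done in $O(t \log t)$ steps in pure
Lisp, by keeping the store in a balanced tree \cite{Pip97}.  The same
construction can be written in Prolog or in a lazy language.  What is missing
is a lower bound.  See \citeN{BA96} for a discussion of Pippenger's result and
the restrictions it uses.

\subsection{Logical variables do help!}

In Pippenger's problem the program is given a permutation of $n$ positions and
must then apply it to one batch of $n$ items after another.  An impure program
builds two lists of the same $n$ cells, in different orders.  It writes each
batch through one list and reads it through the other.  A strict pure program
needs $\Omega(n \log n)$ steps for each batch.

\begin{figure}
\figrule
\begin{verbatim}
batch(In, Out, Ws, Rs, Ws1, Rs1) :-
        heads(In, Ws, Ws1), heads(Out, Rs, Rs1).

heads([], [], []).
heads([A|As], [[A|S]|Ss], [S|Ss1]) :- heads(As, Ss, Ss1).
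\end{verbatim}
\caption{Permuting a batch in linear time}
\figrule
\label{fig_perm}
\end{figure}

Figure~\ref{fig_perm} shows a logic programming version of the idea of
\citeN{BJM97}.  Here \texttt{Ws} is a list of $n$ variables and \texttt{Rs}
holds the same variables in permuted order.  Each variable is bound to an item
together with a new variable, so \texttt{Ws1} and \texttt{Rs1} are ready for
the next batch.  Each batch takes $O(n)$ steps.

This works because each stream has one reader, who wants every value written.
Suppose instead that a cell has many readers and few of them look at it
between one update and the next.  A reader then holds an old position in the
stream and must catch up.  Our problem is designed around this difficulty.

\subsection{A problem which needs assignment}

Let $q$ be an odd prime and $N = q^3$.  A \emph{point} is a pair $(x,y)$ of
integers modulo $q$.  For each slope $s$ and intercept $t$ modulo $q$ there is
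a \emph{line} consisting of the $q$ points $(x, sx+t)$.  There are $q^2$
lines, and two distinct points lie on at most one of them.

\begin{definition}[the line problem]
A \emph{session} of order $q$ is a sequence of commands divided into $q$
\emph{rounds}.  Each round starts with a command \texttt{load(Items)}, which
gives a list of $q^2$ \emph{items}, one for each point.  Items are constants
which do not occur in the program.  The round continues with $q$
\emph{requests} \texttt{line(S,T)}, where \texttt{S} and \texttt{T} are
numbers less than $q$ in successor notation.  The \emph{reply} to a request is
the sequence of the current round's items on that line, in order of $x$.  Each
reply must be produced before the next command is received.

In a \emph{random session} the $N$ items are fixed and distinct, and the lines
requested are independent and uniformly distributed.
\end{definition}

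The total size of the input and output is $\Theta(N)$.  In the terms of
\citeN{Naish06}, the atom \texttt{main(Q,In,Out)} is admissible if \texttt{In}
is a session of order \texttt{Q}, and is then true if \texttt{Out} is the
concatenation of the replies.  We place no demands on inadmissible calls.

\begin{figure}
\figrule
\begin{verbatim}
run([], _, _, []).
run([load(Items)|In], Cells, Table, Out) :-
        store(Cells, Items), run(In, Cells, Table, Out).
run([line(S,T)|In], Cells, Table, Out) :-
        nth(S, Table, Lines), nth(T, Lines, Line),
        fetch(Line, Out, Out1), run(In, Cells, Table, Out1).

store([], []).
store([C|Cs], [A|As]) :- setarg(1, C, A), store(Cs, As).

fetch([], Out, Out).
fetch([cell(A)|Cs], [A|Out], Out1) :- fetch(Cs, Out, Out1).

nth(0, [X|_], X).
nth(s(I), [_|Xs], X) :- nth(I, Xs, X).
\end{verbatim}
\caption{An impure solution (\texttt{run/4} waits for its first argument)}
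\figrule
\label{fig_impure}
\end{figure}

\begin{proposition}
\label{prop_upper}
The line problem can be solved in $O(N)$ time with assignment and in
$O(N \log N)$ time by a definite clause program.
\end{proposition}
\begin{proof}
Create a term \texttt{cell(nil)} for each point, and a table giving the list
of cells on each line.  To build the table, keep a cursor in each column of
cells, wrapping around at the end.  Recording one line and advancing all
cursors by one row takes $O(q)$ steps.  Passing to the next slope, by
advancing cursor $x$ by $x$ rows, takes $O(q^2)$ steps.  The total is
$O(q^3)$.  The code in Figure~\ref{fig_impure} then takes $O(q^2)$ time for
each load and $O(q)$ for each request.

For a pure program, replace each cell in the table by the address of its
point, as a list of $O(\log q)$ bits.  Each load builds a balanced binary tree
of the items, and each item requested is found by following its address.
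\end{proof}

Pippenger asks for one output per input symbol and measures time on every
prefix of the input.  Our problem can be put in that form by padding the input
and output with $O(N)$ dummy symbols, including $N$ before the first round to
pay for the table.

\section{A model of single assignment}
\label{sec_model}

We prove the lower bound in a model which says how data can move and says
nothing about control.  All decisions are made by a \emph{player}, who sees
the whole store and has unlimited computing power but does not know future
requests.  Throughout this section $k$ is a fixed positive integer and
logarithms are to base 4.

\subsection{Heaps and moves}

\begin{definition}[heap]
A \emph{heap} is a finite directed graph whose nodes are \emph{pairs},
\emph{constants} and \emph{holes}.  A pair has a left and a right outgoing
edge.  Other nodes have no outgoing edges.  Cycles are allowed.

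A \emph{path} $p$ is a starting node together with a finite sequence of left
and right choices which can be followed from it.  Its length $|p|$ may be
zero.  A node is \emph{near} $u$ if it is the end of a path from $u$ of length
at most $k$.
\end{definition}

\begin{definition}[move]
A \emph{move} selects any node $u$ of the heap, called the \emph{anchor}, and
is of one of two kinds.
\begin{enumerate}
\item A \emph{build} adds at most $k$ new nodes, whose edges lead to new nodes
or to nodes near $u$.
\item A \emph{bind} takes a hole $X$ and a node $y \neq X$, both near $u$,
redirects every edge entering $X$ to $y$, and deletes $X$.
\end{enumerate}
\end{definition}

Holes are unbound variables.  A bind affects every occurrence of the variable
at once and leaves no reference chain behind.  The anchor may be anywhere,
which corresponds to waking any goal at all.  The essential restriction is
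that two existing nodes can be brought together only if some node already has
both near it.

\begin{definition}[player]
A \emph{player} for the line problem starts with a heap containing one
constant.  It chooses moves as an arbitrary function of $q$ and the commands
received so far.  We consider sessions with distinct items.  Each item is
added to the heap exactly once, as a constant, before the first request of its
round is received.  After each request, and before the next command, the
player must reach a heap in which the $q$ items requested are all reachable
from one node using a set of at most $kq$ edges.
\end{definition}

For example, a list of the items satisfies the last condition if $k \geq 2$.

The plan of the proof is to define the \emph{spread} of a set of items.  The
spread of a finished reply is $O(q)$.  The spread of a typical line is
$\Omega(q \log q)$, unless a great deal of structure has been devoted to the
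current round.  On average a move reduces the spread by only a constant.

\subsection{Weights}

\begin{definition}[weight and charge]
The \emph{weight} $w(v)$ of a node $v$ is the sum of $4^{-|p|}$ over all paths
$p$ which end at $v$.

Let $w$ and $w'$ be the weights before and after a move.  The \emph{charge}
$\delta$ of the move is
\begin{enumerate}
\item $0$, for a build,
\item $\log w(X)$, if $X$ is bound to a pair or constant, and
\item $\log w(X) + \log w(y) - \log w'(y)$, if $X$ is bound to a hole $y$.
\end{enumerate}
\end{definition}

Weight measures how widely a node is shared.  The empty path gives
$w(v) \geq 1$.  At most $2^j$ paths of length $j$ start at any node $u$, so
\begin{equation}
\label{eq_kraft}
\sum_{p \mbox{\scriptsize\ non-empty, from } u} 4^{-|p|} \;\leq\; 1 .
\end{equation}
In particular, weights are finite.  The next proposition is where single
assignment matters.  Its proof uses a sum of logarithms of weights, a device
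familiar from \citeN{ST85}.

\begin{proposition}
\label{prop_weight}
In any sequence of $M$ moves from the initial heap,
\begin{enumerate}
\item the weight of a node never decreases while the node exists,
\item the total final weight of the items is at most $2kM$, and
\item the charges are non-negative and their sum is at most $kM$.
\end{enumerate}
\end{proposition}
\begin{proof}
A move has no effect on a path whose last node survives the move, because a
hole can only be the last node of a path.  This gives the first part.

Let $T$ be the sum of $4^{-|p|}$ over all non-empty paths, so that
$T = \sum_v (w(v)-1)$.  There are at most $kM$ pairs, so $T \leq kM$ by
(\ref{eq_kraft}).  There are also at most $kM$ items.  This gives the second
part.

Let $\Psi$ be the sum of $\log w(Z)$ over all holes $Z$.  Using primes for
values after a move, we claim that
\[
\delta \;\leq\; (T' - T) - (\Psi' - \Psi).
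\]
If $X$ is bound to a hole $y$, no new paths arise.  We have
$w'(y) = w(X) + w(y) - 1$ and other weights are unchanged.  Thus $T' = T$ and
$\Psi' - \Psi = -\delta$.  Also $w'(y) \leq w(X)w(y)$, so $\delta \geq 0$.

For the other moves $\delta \geq 0$ is clear, and the deleted hole, if there
is one, takes exactly $\delta$ from $\Psi$.  Non-empty paths which ended at
that hole now end at a pair or constant.  So the remaining holes gain weight
only from new paths, and their total gain is at most $T'-T$ (we regard a new
hole as starting with weight 1).  Since
$\log(a+b) - \log a \leq b$ for $a \geq 1$ and $b \geq 0$, the claim follows.

Initially $T = \Psi = 0$, and $\Psi$ is never negative.  Summing the claim over
all moves gives the third part.
\end{proof}

The impure program violates the second part.  Each of its items, while
current, is at a short distance from $q$ entries of the table.  Assignment lets
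the same entries be close to different items in every round.

\subsection{Routes and spread}

An item can be obtained by following edges to it.  It can also be delivered by
some other part of the computation which binds a hole.  We account for the
second possibility by allowing travel backwards from a hole, at a cost which
depends on how widely the hole is shared.

\begin{definition}[arc, route and spread]
The \emph{arcs} of a heap are of two kinds.
\begin{enumerate}
\item Each edge is an arc, of cost 1.
\item For each path $p$ from a node $v$ to a hole $X$ there is an arc from $X$
to $v$, called the \emph{jump} along $p$, of cost $|p| + 1 + \log w(X)$.
\end{enumerate}
A \emph{route} is a finite, possibly empty, directed walk along arcs.  Its cost
is the sum of the costs of its arcs.  We write $d(a,b)$ for the least total
cost of two routes which have the same start and end at $a$ and $b$
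respectively.

The \emph{spread} $\sigma(H,S)$ of a non-empty set $S$ of constants in a heap
$H$ is the least total cost of a set of arcs through which all of $S$ is
reachable from one node.
\end{definition}

Both quantities are infinite if no such routes or arcs exist.  Otherwise the
minimum is attained, since arcs cost at least 1 and only finitely many cost
less than any given bound.  A set of arcs which attains the spread is a tree
directed away from its root.

\begin{proposition}
\label{prop_close}
For every node $a$ of a heap, $\sum_b 4^{-d(a,b)} \leq 6\,w(a)$.
\end{proposition}
\begin{proof}
Call $4^{-c}$ the \emph{value} of a route of cost $c$.  The routes from a given
node which contain no jumps have total value at most 2, by (\ref{eq_kraft}).
The jumps from a given hole have total value $1/4$, by the definition of
weight.  Hence all routes from a given node have total value at most
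$\sum_{j \geq 0} 2\,(2/4)^j = 4$.

Now let $B_j(v)$ be the total value of the routes which end at $v$ and contain
exactly $j$ jumps.  We show by induction that $B_j(v) \leq 4^{-j} w(v)$.  For
$j=0$ this is an equality.  A route with $j+1$ jumps consists of a route with
$j$ jumps to some hole $X$, a jump from $X$ to a node $u$ along a path $p'$,
and a path $p$ from $u$ to $v$.  For fixed $p$ and $p'$ such routes have total
value
\[
B_j(X) \cdot \frac{4^{-|p'|-1}}{w(X)} \cdot 4^{-|p|}
\;\leq\; 4^{-j-1} \cdot 4^{-|p'|} \cdot 4^{-|p|}.
\]
The sum of $4^{-|p'|}$ over paths from $u$ to holes is at most 1.  This is
clear if $u$ is a hole and follows from (\ref{eq_kraft}) otherwise.  Summing
over $p$ then gives $B_{j+1}(v) \leq 4^{-j-1}w(v)$.

Thus the routes ending at $a$ have total value at most $\frac{4}{3}w(a)$.
Pairing each with all routes from its start gives a total of at most
$\frac{16}{3}w(a)$, which bounds the sum in the statement.
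\end{proof}

So few items are close to any given item.  Different lines share no pair of
points, so most lines must contain few close pairs.  This way of counting is
taken from the lower bounds for range reporting of \citeN{Cha90} and
\citeN{CR96}.  Let $m = (q-1)/2$.

\begin{proposition}
\label{prop_lines}
Suppose a heap $H$ contains the $q^2$ items of a round, with total weight $W$.
The average of $\sigma(H,L)$ over the $q^2$ lines $L$, regarded as sets of
items, is at least
\[
m \log \frac{mq^2}{3W}.
\]
\end{proposition}
\begin{proof}
We may assume every line has finite spread.  Let $F(L)$ be the sum of
$4^{-d(a,b)}$ over unordered pairs of distinct items of $L$.  No pair belongs
to two lines, so Proposition~\ref{prop_close} gives $\sum_L F(L) \leq 3W$.

Take a tree which attains $\sigma(H,L)$ and any $2m$ items of $L$.  Divide
these into $m$ couples $\{a_i,b_i\}$ so that the undirected tree paths joining
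the couples have least total cost.  No two of these tree paths share an arc,
as otherwise exchanging partners would reduce the total.  Each consists of two
routes from a common ancestor.  Hence
$\sum_i d(a_i,b_i) \leq \sigma(H,L)$, and by convexity
\[
m \cdot 4^{-\sigma(H,L)/m} \;\leq\; \sum_i 4^{-d(a_i,b_i)} \;\leq\; F(L).
\]
If $\bar\sigma$ is the average spread, a second use of convexity gives
$m \cdot 4^{-\bar\sigma/m} \leq 3W/q^2$, as required.
\end{proof}

\subsection{Relationships between moves and spread}

The following lemma is the heart of the proof.  A single bind can create a
great many new paths and jumps.  The lemma shows that their combined benefit
is covered by the charge.  Let $C = 2k^2+4k+2$.

\begin{lemma}
\label{lem_move}
Suppose a move with charge $\delta$ transforms $H$ into $H'$, and $S$ is a
non-empty set of constants of $H$.  Then
\[
\sigma(H,S) \;\leq\; \sigma(H',S) + C + 2\delta .
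\]
\end{lemma}
\begin{proof}
We may assume $\sigma(H',S)$ is finite.  Let $A$ be a tree of arcs in $H'$,
with root $r$, which attains it.  We convert $A$ into a suitable set of arcs in
$H$.  Let $u$ be the anchor, and let $w$ and $w'$ be the weights in $H$ and
$H'$.  An arc of $H'$ which also exists in $H$ costs no more in $H$, since
$w \leq w'$.  There are three cases.

\emph{The move is a build.}  If $A$ contains no new node there is nothing to
do.  Otherwise discard all arcs incident with new nodes.  At most $2k$ old
nodes are entered by edges from new nodes, and all are near $u$.  Add the edges
of a shortest path from $u$ to each of them, at total cost at most $2k^2$.  No
path leads from an old node to a new one, so no jump leads from a new node to
an old one.  Every old node of $A$ which lay below a new node is therefore now
reachable from $u$.

If $r$ is new, take $u$ as the root.  If $r$ is old, choose an arc of $A$ from
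an old node $Z$ to a new node such that $A$ leads from $r$ to $Z$ through old
nodes only.  This arc must be a jump.  Its path runs through new nodes, enters
an old node $x$ near $u$, and continues from $x$ to $Z$ in $H$.  Replace the
part before $x$ by a shortest path from $u$ to $x$.  This gives a jump from $Z$
to $u$ in $H$ which costs at most $k$ more than the discarded one.  With this
jump added, all of $S$ is reachable from $r$.  The total increase is at most
$2k^2+k$.

\emph{The move binds $X$ to a pair or constant $y$.}  Here
$\delta = \log w(X)$.  First add the edges of shortest paths in $H$ from $u$ to
$X$ and from $u$ to $y$, and the jump from $X$ to $u$ along the first of these.
This costs at most $3k+1+\delta$.  Now $X$ and $u$ are reachable from each
other, and $y$ is reachable from both.

Call an arc of $A$ \emph{crossing} if it is a redirected edge, or a jump whose
path uses a redirected edge.  All other arcs of $A$ exist in $H$, and we keep
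them.  Replace a crossing edge from $v$ to $y$ by the original edge from $v$ to
$X$.  The cost is the same and $y$ is still reachable from $v$.

Consider a crossing jump from a hole $Z$ to a node $v$, along a path $p$.  Let
$p_1$ be the part of $p$ up to and including its first redirected edge, and
$p_2$ the part after its last redirected edge.  In $H$, $p_1$ leads from $v$ to
$X$ and $p_2$ leads from $y$ to $Z$.  Every non-empty path to $X$ in $H$,
followed by $p_2$, gives a path to $Z$ in $H'$.  These paths are distinct from
each other and from $p_2$ itself.  Hence $w'(Z) \geq w(X)\,4^{-|p_2|}$, and
\[
|p_1| + 1 + \log w(X) \;\leq\; |p_1| + |p_2| + 1 + \log w'(Z)
\;\leq\; |p| + 1 + \log w'(Z).
\]
So we can replace \emph{every} crossing jump by the jump from $X$ along its
$p_1$, without increasing the cost.

If there are any crossing jumps, we must also make $X$ reachable from $r$.
Choose one which has no other crossing jump above it in $A$, and use the
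notation above for it.  Its source $Z$ is still reachable from $r$.  Add the
jump from $Z$ to $u$ along a shortest path from $u$ to $y$ followed by $p_2$.
The two jumps which now replace the chosen one cost at most
\[
\bigl(|p_1| + 1 + \log w(X)\bigr) + \bigl(k + |p_2| + 1 + \log w(Z)\bigr),
\]
which exceeds its original cost by at most $k+1+\delta$.  Now $u$ and $X$ are
reachable from $r$, and so is the target of every crossing jump.  By induction
down $A$, so is every node of $A$.  The total increase is at most
$4k+2+2\delta$.

\emph{The move binds $X$ to a hole $y$.}  Only arcs incident with $y$ are
affected.  If $y$ is in $A$ and is not the root, it is entered by an edge,
since the only jump into a hole is a loop.  Restore this edge to its target in
$H$ and call that target $E$, so $E$ is $X$ or $y$.  If $y$ is the root, let
$E = y$.  Let $F$ be the other one of $X$ and $y$.

Each jump from $y$ in $A$ becomes a jump in $H$ along the same path, from
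either $E$ or $F$, and costs no more than before.  If none is from $F$ we are
done.  Otherwise add a jump from $E$ to $u$ and the edges of a path from $u$ to
$F$, at cost at most $2k+1+\log w(E)$.  At least one jump is from $F$, and its
cost has fallen by $\log w'(y) - \log w(F)$.  The total increase is therefore
at most $2k+1+\delta$.
\end{proof}

\begin{theorem}[lower bound for single assignment]
\label{thm_player}
For fixed $k$, the expected number of moves made by any player on a random
session is $\Omega(N \log N)$.
\end{theorem}
\begin{proof}
Let $M$ be the number of moves and let its expectation be $cN$.  For the $j$th
of the $q^2$ requests, let $\sigma_j$ be the spread of the line requested, in
the heap as it stands when the request is received.  When the reply is complete
the spread of that line is at most $kq$.  Apply Lemma~\ref{lem_move} to each
move in between and sum over the requests.  By Proposition~\ref{prop_weight},
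\begin{equation}
\label{eq_upper}
\sum_j \sigma_j \;\leq\; kN + (C+2k)M .
\end{equation}

Let $W_j$ be the total weight of the current round's items when request $j$ is
received.  The heap at that moment is independent of the line requested.  By
Proposition~\ref{prop_lines}, the expectation of $\sigma_j$ is at least that of
$m \log (mq^2/(3W_j))$.

Weights do not decrease, different rounds have different items and each round
has $q$ requests.  So Proposition~\ref{prop_weight} gives
$\sum_j W_j \leq 2kMq$.  The mean of $W_j$, taken over both $j$ and the random
session, is therefore at most $2kcq^2$.  Taking expectations in
(\ref{eq_upper}) and using concavity of the logarithm,
\[
q^2 m \log \frac{m}{6kc} \;\leq\; kN + (C+2k)\,cN .
\]
Now $m \geq q/3$.  So for large $q$, either $c > \sqrt{q}$ or
\[
\frac{1}{3} \log \frac{\sqrt{q}}{18k} \;\leq\; k + (C+2k)\,c .
\]
In both cases $c = \Omega(\log q) = \Omega(\log N)$.
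\end{proof}

Neither the distribution of sessions nor the implied constant depends on the
player.  The bound therefore also holds for players who use randomness and
always reply correctly.

\section{A lower bound for normal programs}

We now return to logic programs, using the standard terminology of
\citeN{Llo87}.  A \emph{program} is a set of normal clauses of bounded size in
which no item occurs.  The set may be infinite, so arithmetic can be supplied
as tables of facts about integer constants.

\subsection{Operational semantics}

Input and output are streams, as is usual for interactive pure programs.

\begin{definition}[on-line execution]
An \emph{on-line execution} starts from the goal
$\leftarrow \mathit{main}(q, \mathit{In}_0, \mathit{Out})$ and consists of
steps of three kinds.
\begin{enumerate}
\item A \emph{resolution step} resolves any positive literal of the goal with
any clause whose head unifies with it.
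\item A \emph{test step} deletes any literal of the goal, binding nothing.
\item The $i$th \emph{input step} receives the $i$th command $C_i$ and unifies
$\mathit{In}_{i-1}$ with $[C_i|\mathit{In}_i]$, where $\mathit{In}_i$ is a new
variable.
\end{enumerate}
Each most general unifier is applied to the goal and to both streams.  The
\emph{cost} of the execution is the number of resolution steps.
\end{definition}

\begin{definition}[solving the line problem]
A \emph{strategy} chooses each step as an arbitrary function of $q$ and the
execution so far.  It \emph{solves} the line problem if, for every session,
all commands are received, all the unifications succeed, and after each request
and before any further input step $\mathit{Out}$ becomes a list or partial list
beginning with all the replies due so far.
\end{definition}

A strategy combines a computation rule with a choice of clauses, and need not
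be computable.  It can guess the outcome of any search between two inputs, so
failed branches cost nothing.  Test steps cover negated calls, whose subsidiary
computations are also free.  They also cover cut, \texttt{var/1} and
comparisons, which influence choices but make no bindings.  A branch of
positive nodes in an SLDDNF tree of \citeN{Naish06}, with its equality
constraints solved, consists of such resolution and test steps.  So does a
successful computation of a committed choice program.  What makes an execution
on-line is that steps made before an input are not retracted after it.

\subsection{Relationships between derivations and moves}

One resolution step may unify two very large terms, so it cannot be simulated
by a bounded number of moves.  However, the total along a derivation is
bounded, for the same reason that underlies fast unification algorithms
\cite{PW78}: terms which have been made equal stay equal.

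\begin{lemma}
\label{lem_sim}
For each program there is a $k$ such that any strategy which solves the line
problem yields a player.  On a session where the strategy has cost $s$, the
player makes $O(s+N)$ moves.
\end{lemma}
\begin{proof}
Represent each variable by one hole and each constant by a constant node.
Represent a compound term or literal by a chain of pairs holding its principal
symbol and its arguments.  We call the first pair of the chain a \emph{term
node}.  The player maintains a representation of the goal and the streams, up
to renaming of variables.  Clauses have bounded size, so $k$ can be chosen
large enough for all the moves below.

The initial goal takes $O(q)$ moves and a test step takes none.  For a
resolution step, one build anchored at the selected literal creates a fresh
copy of the clause, and a pair holding the literal and the head of the copy.
For an input step, build $[C_i|\mathit{In}_i]$ from the inside out.  Each of
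these builds also creates a record holding $\mathit{In}_{i-1}$ and the parts
made so far, which is the next anchor.  The record has bounded size because a
command contains one list of constants or two numerals.  Finish with a pair
holding $\mathit{In}_{i-1}$ and the new term.  Over the session this takes
$O(s+N)$ moves and creates $O(s+N)$ term nodes.  Each item gets one node, at
the time it is loaded.

In both cases it remains to unify the components of a pair $e$, knowing that
they are unifiable.  Proceed recursively.  If they represent identical terms,
do nothing.  Otherwise, if one is a hole, bind it to the other with anchor $e$.
Otherwise both are term nodes with the same principal symbol, and we
\emph{decompose} them: for each argument position in turn, build a pair of the
two arguments with anchor $e$, and unify its components.  This is Robinson's
algorithm, so it applies a most general unifier.  The number of moves is at
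most a constant times the number of unifications and decompositions.

Join two term nodes by a link each time they are decomposed together.  We claim
the links form a forest.  Suppose there is a cycle.  At the end of the session
all its nodes represent the same finite term.  So no decomposition on the cycle
is nested inside another, because nested calls are on proper subterms.  When
the last of them began, the others had therefore finished, and each had made
its two terms identical.  But then the terms of the last were already identical
and would not have been decomposed.  This proves the claim, so there are
$O(s+N)$ decompositions.

Finally, a reply occupies $q$ consecutive cells of the output list.  Its items
are reachable from the first of these cells using at most $kq$ edges.
\end{proof}

\begin{theorem}[the price of purity]
\label{thm_main}
The line problem can be solved in $O(N)$ time with assignment.  For every
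normal program, and every strategy for it which solves the problem, the
expected number of resolution steps on a random session is $\Omega(N \log N)$.
Some definite clause program solves it in $O(N \log N)$ time.
\end{theorem}
\begin{proof}
The upper bounds are Proposition~\ref{prop_upper}.  By Lemma~\ref{lem_sim} and
Theorem~\ref{thm_player}, the expectation of $s+N$ is $\Omega(N \log N)$, and
hence so is that of $s$.
\end{proof}

It follows that mutable references cannot be provided cheaply by a pure
library.  Suppose we had predicates to create, read and update references
holding arbitrary constants, passing a store from call to call, such that any
$n$ successive calls took $o(n \log n)$ resolution steps without backtracking
into earlier calls.  Using them for the cells of Figure~\ref{fig_impure} would
contradict the theorem.

\section{Lazy evaluation and related work}

Theorem~\ref{thm_player} is not specific to logic programming.  Consider a
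\emph{pointer machine} with finitely many registers and records of bounded
size.  Registers and fields hold atoms or pointers to records.  In one step the
machine can allocate a record, copy between registers, load or store a field of
a record held in a register, read or write a symbol, or perform any test.  It
can also compute atoms other than items.  Commands arrive as a sequence of
symbols.  We say the machine has \emph{bounded update} if, for some constant
$b$, no field is stored into more than $b$ times.

\begin{theorem}[lazy evaluation]
\label{thm_lazy}
Any bounded update pointer machine which solves the line problem takes
$\Omega(N \log N)$ expected steps on a random session.  In particular, this
holds for any pure functional program over algebraic data types, evaluated by
call by need, which cannot manufacture items.
\end{theorem}
\begin{proof}
Represent a record by a chain of pairs with $b$ holes for each field.  The
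$j$th store into a field binds its $j$th hole, and the player knows which value
is current.  Represent the registers by another chain, with an extra component
for the list of symbols output so far.  For a suitable $k$, each step is
simulated by a bounded number of moves anchored at this chain, ending with a
build of its new version.  A request counts as received when its first symbol
is read.  By then the items of the round have been read, and are in the heap.
When the reply has been written, its items are the most recent entries of the
output list.  Thus the machine yields a player and Theorem~\ref{thm_player}
applies.

Now take the abstract machine for call by need of \citeN{Ses97}.  For a fixed
program, environments and closures have bounded size and the stack can be kept
as a linked list, so each transition takes a bounded number of pointer machine
steps.  A closure is initialised, may be marked as under evaluation, and may be
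overwritten by its value.  After that it never changes.  This is a bounded
update machine.
\end{proof}

The table below compares the two problems, with $N$ standing for the size of
the session in each case.

\begin{center}
\begin{tabular}{|l|c|c|}
\cline{1-3}
Language & Pippenger's problem & The line problem \\
\cline{1-3}
strict pure Lisp & $\Theta(N \log N)$ & $\Theta(N \log N)$ \\
\cline{1-3}
lazy pure functional & $\Theta(N)$ & $\Theta(N \log N)$ \\
\cline{1-3}
pure Prolog with coroutining & $\Theta(N)$ & $\Theta(N \log N)$ \\
\cline{1-3}
Lisp or Prolog with assignment & $\Theta(N)$ & $\Theta(N)$ \\
\cline{1-3}
\end{tabular}
\end{center}

The argument of \citeN{Pip97} counts the rearrangements of a batch which a
short computation can perform.  It relies on old records being unable to point
to new ones, which is exactly what lazy evaluation and logical variables allow.
\citeN{BAG92} separate pointer machines from random access machines using
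incompressible data, but their bound applies equally to pointer machines with
assignment.

\citeN{DSST89} make linked structures persistent with constant amortised
overhead when each node has a bounded number of incoming pointers.  Our cells
have $q$ incoming pointers, so their method does not apply.  \citeN{INR92}
study simulations in write-once memory and their relationship with persistence,
for random access machines.

The method closest to ours is that of \citeN{Cha90} and \citeN{CR96}.  They
show that a static pointer structure must be large if it can quickly report any
member of a family of sets with small intersections.  Our use of lines and of
close pairs is theirs.  The first new ingredient is that under single
assignment this space must be paid for again in every round
(Proposition~\ref{prop_weight}).  The second is the treatment of shared
variables.  A goal suspended anywhere may be woken to supply an item, so the
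computation need not reach that item by following pointers at all.  Jumps,
charges and Lemma~\ref{lem_move} show that this does not help.

\section{Conclusion}

Declarative methods ask programmers to stay within a pure language, and
programmers are entitled to ask a question in return.  \emph{How much
efficiency might I have to give up?}  For on-line symbolic computation the
answer in the worst case is a logarithmic factor, and this is exact.  Logical
variables and lazy evaluation remove the factor for some problems, but neither
they nor any computation rule can remove it for all.

This gives a theoretical basis for a long-standing practice in language design.
A primitive which provides references in constant time adds something no pure
library can supply.  It remains sensible to give such primitives a declarative
reading, so that verification and debugging still apply, but their cost cannot
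be obtained by executing that reading as ordinary clauses.

We have kept the restrictions of Pippenger's setting, and our proof needs them.
We do not know whether the separation holds for batch computations, for data
over a fixed finite alphabet, or when both languages have arrays.

\end{document}
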